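\documentclass{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\St}{\operatorname{St}}
\newcommand{\Rist}{\operatorname{Rist}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Alt}{\operatorname{Alt}}

\begin{document}

\title{Non-Torsion Rigid Kernels of Self-Similar Branch Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Saha and Krishna found the first branch groups with non-torsion rigid kernels, namely the members of odd degree in a family $G_d$. We prove that $G_d$ is a branch group for every $d\ge3$ and compute its rigid, branch and congruence kernels. We then show that the phenomenon is general: a finitely generated fractal branch group has a non-torsion rigid kernel if and only if it is not regular branch. Moreover, every fractal branch group is weakly regular branch, and its congruence kernel is abelian-by-(finite exponent). These statements about kernels fail without fractality. We construct finitely generated self-similar branch groups with the torsion-free rigid kernel $\Z_p^{\N}$, and one whose rigid kernel contains every countably based profinite group.
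\end{abstract}

\maketitle

\section{Introduction}

Many of the best understood groups acting on regular rooted trees are both self-similar and branch. Their finite quotients are studied through three profinite completions. For a branch group $G$, the subgroups of finite index, the rigid level stabilizers and the level stabilizers define completions
\[\widehat G\twoheadrightarrow\widetilde G\twoheadrightarrow\overline G.\]
The kernels of the two maps are the branch kernel and the rigid kernel, and the kernel of their composite is the congruence kernel. The congruence subgroup problem, as posed by Bartholdi, Siegenthaler and Zalesskii \cite{BSZ}, is to compute these three groups.

The branch kernel is always abelian, and a self-similar regular branch group has a rigid kernel of finite exponent and a congruence kernel which is abelian-by-(finite exponent) \cite{BSZ}. Few non-trivial rigid kernels are known. That of the Hanoi towers group is the Klein four-group \cite{BSZ}. Skipper \cite{Skipper} gave further non-trivial examples, and Garrido and \v Suni\'c \cite{GS} obtained infinite elementary abelian $2$-groups.

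The first rigid kernels with elements of infinite order are due to Saha and Krishna. In \cite{SK1} they introduced non-contracting self-similar groups $G_d$, $d\ge3$. In \cite{SK2} they proved that, for odd $d$, the group $G_d$ is branch but not regular branch, that its rigid kernel is $\prod_{k\ge1}(\Z/2^k\Z)^{(d-1)d^{k-1}}$, and that its branch kernel is non-trivial. Their work does not cover even $d$, and it does not determine the other two kernels. It also leads one to ask when a rigid kernel is non-torsion, and how large it can be.

In this paper we answer these questions. In Section~\ref{s:structure} we show that $G_d$ is a branch group for every $d\ge3$ (cf.\ Theorem~\ref{t:stab}). In Section~\ref{s:kernels} we solve its congruence subgroup problem (cf.\ Theorem~\ref{t:kernels}). The congruence kernel is $\widehat\Z^{\N}$, and one formula gives the rigid kernel in all degrees. For even $d$ the rigid kernel contains $\Z_p$ for every prime $p$ dividing $d$.

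Section~\ref{s:fractal} concerns arbitrary fractal branch groups. We prove that they are weakly regular branch (cf.\ Theorem~\ref{t:weak}), and deduce that their congruence kernels are abelian-by-(finite exponent). For finitely generated groups we obtain a dichotomy: either the group is regular branch, or its rigid kernel contains $\Z_p^{\N}$ for some prime $p$ (cf.\ Theorem~\ref{t:dichotomy}). This is a converse to the finite exponent theorem of \cite{BSZ}. It leads to a characterization of the regular branch groups among all finitely generated self-similar branch groups (cf.\ Corollary~\ref{c:char}). The closest earlier result is that of Fari\~na-Asategui that a \emph{closed} fractal branch group is regular branch \cite{FA}; see also \cite{FAR}.

In Section~\ref{s:wild} we drop fractality. We construct a finitely generated self-similar branch group whose rigid kernel contains every countably based profinite group (cf.\ Theorem~\ref{t:universal}). This is best possible, because every rigid kernel is countably based. The same construction realizes $\Z_p^{\N}$ as a rigid kernel (cf.\ Theorem~\ref{t:free}). To our knowledge, neither a non-solvable nor a non-trivial torsion-free rigid kernel was known before.

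Thus we determine when the rigid kernel of a finitely generated fractal branch group is torsion, and which profinite groups embed in rigid kernels of finitely generated self-similar branch groups. We do not classify the rigid kernels themselves up to isomorphism.

\section{Preliminaries}

Let $X=\{1,\dots,d\}$ with $d\ge2$, and let $T$ be the rooted tree with vertex set $X^*$. Automorphisms act on the right, the identity is $e$, and $g^h=h^{-1}gh$. The section $g|_u$ is defined by $(uv)^g=u^gv^{g|_u}$, and we write $g=(g|_1,\dots,g|_d)\lambda_g$ with $\lambda_g\in\Sym(X)$. A permutation of $X$ is regarded as an automorphism with trivial sections. We write $v*k$ for the automorphism acting as $k$ on the subtree at $v$ and trivially elsewhere, so that
\begin{equation}\label{e:conj}
(v*k)^g=v^g*k^{g|_v}.
\end{equation}
For $L\le\Aut(T)$, put $X^n*L=\prod_{v\in X^n}v*L$.

Let $G\le\Aut(T)$. As in \cite{SK2}, $\St_G(v)$ and $\St_G(\widehat n)$ are the stabilizers of the vertex $v$ and of all vertices of level $n$. The rigid stabilizer $\Rist_G(v)$ consists of the elements of $G$ of the form $v*k$, and $\Rist_G(\widehat n)=\prod_{v\in X^n}\Rist_G(v)$. We omit the subscript when $G$ is understood. The group $G$ is \emph{branch} if it is level-transitive and every $\Rist_G(\widehat n)$ has finite index. The rigid kernel of a branch group is
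\[R(G)=\varprojlim_n\St_G(\widehat n)/\Rist_G(\widehat n).\]

The group $G$ is \emph{self-similar} if it contains all sections of its elements. Let $\pi_v(g)=g|_v$ for $g\in\St_G(v)$. A level-transitive self-similar group is \emph{fractal} if $\pi_v(\St_G(v))=G$ for all $v$. It suffices to check transitivity on $X$ and this equality for one letter \cite{UA}. In a fractal group,
\begin{equation}\label{e:fractal}
\text{for all $u,v\in X^n$ and $h\in G$, some $g\in G$ has $u^g=v$ and $g|_u=h$.}
\end{equation}
A level-transitive self-similar group is \emph{weakly regular branch} over a subgroup $K\ne\{e\}$ if $X*K\le K$, and \emph{regular branch} if $K$ can be chosen of finite index.

\begin{theorem}[{\cite[Theorem B]{BSZ}}]\label{t:BSZ}
The rigid kernel of a level-transitive self-similar regular branch group has finite exponent.
\end{theorem}

The next lemma is the standard commutator argument of Grigorchuk \cite{Gri}.

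\begin{lemma}\label{l:normal}
Let $G$ be level-transitive, let $N\trianglelefteq G$ with $N\not\le\St(\widehat n)$, and let $v\in X^n$. There is $g\in N$ with $v^g\ne v$, and $N$ contains $(v*k)\big(v^g*(k^{-1})^{g|_v}\big)$ whenever $v*k\in G$. Moreover, $\Rist(\widehat n)'\le N$.
\end{lemma}

\begin{proof}
By transitivity, $N$ fixes no vertex of level $n$. The stated element is $r(r^{-1})^g\in N$, where $r=v*k$. Its commutator with $v*k'\in G$ is $v*[k,k']$.
\end{proof}

\begin{remark}\label{r:basis}
We use the usual change of basis for wreath recursions \cite{Nek}. Given $\tau_x\in\Aut(T)$ for $x\in X$, let $\gamma=(\tau_1^{-1}\gamma,\dots,\tau_d^{-1}\gamma)$. Then $g^\gamma|_x=(\tau_x\,g|_x\,\tau_{x^g}^{-1})^\gamma$. Conjugation by $\gamma$ preserves level stabilizers and rigid level stabilizers, and hence the three kernels.
\end{remark}

\begin{lemma}\label{l:power}
If the rigid kernel $R$ of a branch group $G$ contains $\Z_p$, then it contains $\Z_p^{\N}$.
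\end{lemma}

\begin{proof}
Let $R_v$ be the intersection of $R$ with the closure of $\Rist(v)$ in $\widetilde G$. The rigid stabilizers of finitely many pairwise incomparable vertices generate their direct product, and for large $j$ this product meets $\Rist(\widehat j)$ componentwise. So their closures also generate their direct product. An element of it acts trivially on $T$ only if each component does. Hence $\prod_{v\in X^n}R_v$ is open in $R$. Its factors are conjugate in $\widetilde G$, so each contains $\Z_p$. The groups $R_{1^i2}$, $i\ge0$, converge to the identity and topologically generate their Cartesian product.
\end{proof}

Finally, we recall the groups of \cite{SK1}. For $d\ge3$, with letters and indices read modulo $d$, the group $G_d$ is generated by
\[a_i=(i*a_i)\big((i+1)*a_{i+1}\big)(i\ \ i+1),\qquad i\in\Z/d\Z.\]
Generators with non-adjacent indices commute.

\section{Structural Properties of $G_d$}\label{s:structure}

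In this section we describe the level stabilizers and rigid level stabilizers of $G_d$ for all $d\ge3$. Put
\[f_d=\begin{cases}t^d-1&d\text{ odd},\\(t^d-1)/(t+1)&d\text{ even},\end{cases}\qquad\Lambda=\Z[t]/(f_d),\qquad\mu=1+t\in\Lambda.\]
Multiplication by $\mu$ is injective, and $|\Lambda/\mu\Lambda|=|f_d(-1)|$ equals $2$ for odd $d$ and $d$ for even $d$. Let $\ell\colon\Lambda\to\Z$ be evaluation at $t=1$. The following lemma, and its proof, adapt the result of \cite{SK1} on exponent sums in odd degree.

\begin{lemma}\label{l:exp}
There is a homomorphism $\varepsilon\colon G_d\to\Lambda$ with $\varepsilon(a_i)=t^i$.
\end{lemma}

\begin{proof}
Define $\varepsilon$ on words. The section $w|_x$ of a word $w$ is obtained by following the letter $x$ through $w$. A symbol $a_i$ which moves it from $y$ to $y'$ contributes $a_y$, and a symbol $a_i^{-1}$ which does so contributes $a_{y'}^{-1}$. Thus each section has length at most $|w|$, the lengths add up to $2|w|$, and $\sum_x\varepsilon(w|_x)=\mu\varepsilon(w)$.

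Let $w$ be a shortest relator with $\varepsilon(w)\ne0$. If symbols of both signs occur, then after a cyclic shift $w$ has a subword $a_i^{-1}a_j$. When both of these symbols contribute to a section, their contributions cancel. So all sections reduce to shorter relators, which is impossible as $\mu\varepsilon(w)\ne0$.

Hence we may assume that $w$ is positive. Since $\ell\varepsilon>0$ on non-empty positive words, every non-empty section has length $|w|$. So exactly two letters are moved, and every symbol moves both. This forces $w=a_i^{2n}$. But then $(a_ia_{i+1})^n$ is a positive relator of the same length which is not of this form, a contradiction.
\end{proof}

For odd $d$, put $b_i=a_i$. For even $d$, put $b_i=a_ia_{i+1}$ if $i$ is even and $b_i=a_{i+1}a_i$ if $i$ is odd. In that case
\begin{equation}\label{e:rel}
b_0b_1^{-1}b_2b_3^{-1}\cdots b_{d-2}b_{d-1}^{-1}=e.
\end{equation}
For even $d$ we also replace $G_d$ by the conjugate given by Remark~\ref{r:basis}, with $\tau_x=e$ for even $x$ and $\tau_x=a_x^{-1}$ for odd $x$. The recursion becomes
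\begin{equation}\label{e:new}
a_i=(i*b_i)(i\ \ i+1)\quad(i\text{ even}),\qquad a_i=\big((i+1)*b_i\big)(i\ \ i+1)\quad(i\text{ odd}).
\end{equation}
Let $H=\langle b_0,\dots,b_{d-1}\rangle$. In both cases $H\le G_d\le H\wr\Sym(X)$. The group induced by $H$ on $X$ is $\Sym(X)$ for odd $d$. It is $\Alt(X)$ for even $d$, since then $b_i$ is supported on $\{i,i+1,i+2\}$ and permutes these letters cyclically.

\begin{lemma}\label{l:H}
The group $H$ is fractal, and $b_i\mapsto t^i$ induces an isomorphism $H/H'\cong\Lambda$.
\end{lemma}

\begin{proof}
For odd $d$, the element $a_x^{-1}a_{x+1}$ sends $x$ to $x+2$ with trivial section. For even $d$ and odd $x$, the elements $b_{x-1}$ and $b_x$ send $x$ to $x-1$ and $x+1$ with trivial sections. So $H$ can send any letter to any other with trivial section. As $b_i$ is a first-level section of itself, $H$ is fractal.

The last assertion is Lemma~\ref{l:exp} if $d$ is odd. If $d$ is even, $\mu^{-1}\varepsilon$ maps $b_i$ to $t^i$. The only additive relation among $1,t,\dots,t^{d-1}$ in $\Lambda$ is, up to multiples, $\sum_i(-t)^i=0$, and this holds in $H/H'$ by \eqref{e:rel}.
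\end{proof}

Write $\bar h\in\Lambda$ for the class of $h\in H$. The map $\Theta\big((h_1,\dots,h_d)\lambda\big)=\sum_x\bar h_x$ is a homomorphism $H\wr\Sym(X)\to\Lambda$. Checking on generators gives $\Theta(h)=\mu\bar h$ for $h\in H$, and $\Theta(a_i)=t^i$ for even $d$.

\begin{lemma}\label{l:derived}
Let $\Gamma$ be $G_d$ or $H$, and let $Q$ be the group it induces on $X$. Then $\Gamma'=\{g\in H\wr Q':\Theta(g)=0\}$.
\end{lemma}

\begin{proof}
The elements of $\Gamma$ which fix a letter $x$ with trivial section are transitive on $X\setminus\{x\}$, as the generators supported away from $x$ show. Call $h\in H$ \emph{good} if $(x*h)(y*h^\dagger)\in\Gamma$ for some $x\ne y$ and $h^\dagger\in H$. By the transitivity just noted and \eqref{e:fractal} for $H$, conjugates of good elements are good, and $x\ne y$ can be prescribed arbitrarily.

Suppose that $H$ is generated by good elements, and let $x,y,z$ be distinct. For good $h,k$, the commutator of $(x*h)(y*h^\dagger)$ and $(x*k)(z*k^\dagger)$ is $x*[h,k]$. Hence $X*H'\le\Gamma'$. Let $g\in\Gamma$ fix $y$ with trivial section and send $x$ to $z$. The commutator of $(x*h)(y*h^\dagger)$ with $g$ is $(x*h^{-1})(z*h)$ modulo $X*H'$. So $\Gamma'$ contains every element of $H^X$ killed by $\Theta$. Since $\Gamma'$ maps onto $Q'$ and $\Theta(\Gamma')=0$, the lemma follows. It remains to find good generators.

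If $d$ is odd, then $a_i^2$ shows that $a_ia_{i+1}$ is good. The element $a_1^{a_2\cdots a_{d-1}}a_d$ fixes $X$, is supported on $\{1,d\}$, and has section $a_1a_2\cdots a_d$ at $1$. So this product is good too, and together with the $a_ia_{i+1}$ it generates $H$. If $d$ is even and $\Gamma=G_d$, then $a_i^2=(i*b_i)((i+1)*b_i)$.

Let $\Gamma=H$ with $d\ge6$ even. The group $H$ is generated by $a_0a_3$, the elements $a_ia_j^{-1}$ with $i,j$ even, and the elements $a_i^{-1}a_j$ with $i,j$ odd. Now $a_0$ centralizes the generators of the first two kinds, and acts on those of the third kind as $a_0a_3$ does. So $H$ is normal in $G_d=\langle H,a_0\rangle$ with cyclic quotient, and $G_d'\le H$. By the case $\Gamma=G_d$, every element of $H$ is good.

Finally, let $\Gamma=H$ with $d=4$. From \eqref{e:rel} and \eqref{e:new} one computes
\begin{align*}
b_3b_0^{-1}b_3^{-1}b_0b_1b_0^{-1}&=a_0a_3a_1^{-1}a_0^{-1}a_3^{-1}a_1a_2a_0^{-1}=(2*b_0^{-1})(3*b_2),\\
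b_1^{-1}b_0b_1b_0^{-1}b_3^{-1}b_0&=a_1^{-1}a_2^{-1}a_0a_1a_2a_0^{-1}a_3^{-1}a_1=(0*b_0b_1b_0^{-1})(3*b_3^{-1}).
\end{align*}
So all the $b_i$ are good.
\end{proof}

Let $Q$ be the group induced by $H$ on $X$. Then $Q/Q'$ is cyclic of order $q$, where $q=2$ for odd $d$, $q=3$ for $d=4$, and $q=1$ otherwise. All the $b_i$ have the same image in it; for $d=4$ this is because $b_0b_1^{-1}$, $b_1^{-1}b_2$ and $b_2b_3^{-1}$ induce double transpositions. Define ideals of finite index in $\Lambda$ by
\[\Lambda_0=\ell^{-1}(q\Z),\quad I=\ell^{-1}(2\Z)=(2,\mu),\quad J=\begin{cases}\mu I&d\text{ odd},\\I&d\text{ even},\end{cases}\quad J_0=J\cap\Lambda_0.\]
For odd $d$ we have $\Lambda_0=I=\mu\Lambda$, by comparing indices.

\begin{theorem}\label{t:stab}
Let $d\ge3$ and $n\ge1$. The group $\St_{G_d}(\widehat n)$ consists of the products $\prod_{v\in X^n}v*h_v$, with $h_v\in H$, for which the classes $y_v=\bar h_v$ extend to a family $(y_v)_{1\le|v|\le n}$ in $\Lambda$ satisfying
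\begin{equation}\label{e:sys}
\sum_{x\in X}y_x\in J,\qquad y_v\in\Lambda_0\ \text{ and }\ \mu y_v=\sum_{x\in X}y_{vx}\quad(1\le|v|<n).
\end{equation}
For $n\ge2$, we have $\Rist_{G_d}(\widehat n)=X^n*\{h\in H:\bar h\in\mu^{n-1}J_0\}$. In particular, $G_d$ is a branch group.
\end{theorem}

\begin{proof}
An element $h\in H$ has $\lambda_h\in Q'$ if and only if $\bar h\in\Lambda_0$. In that case the coset $hH'$ meets $\St_H(\widehat1)$. By Lemma~\ref{l:derived}, therefore,
\[\St_H(\widehat1)=\{g\in H^X:\Theta(g)\in\mu\Lambda_0\}.\]
For even $d$ the sign of $\lambda_g$, $g\in G_d$, is $(-1)^{\ell\Theta(g)}$, and $\Theta(G_d)=\Lambda$. So the same argument gives $\St_{G_d}(\widehat1)=\{g\in H^X:\Theta(g)\in J\}$, which for odd $d$ is the preceding formula. The description of $\St_{G_d}(\widehat n)$ follows by induction, with $y_v$ the class of the section at $v$.

If $n\ge2$ and only one vertex of level $n$ has a non-trivial section $h$, then \eqref{e:sys} says exactly that $\bar h\in\mu^{n-1}J_0$. This ideal has finite index, and $G_d$ is level-transitive by Lemma~\ref{l:H}.
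\end{proof}

\section{The Kernels of $G_d$}\label{s:kernels}

We now compute the three kernels. For odd $d$, part (iii) below is the theorem of Saha and Krishna \cite{SK2}. We write $\widehat M=M\otimes\widehat\Z$ for a finitely generated abelian group $M$.

\begin{theorem}\label{t:kernels}
Let $d\ge3$.
\begin{enumerate}
\item[(i)] The congruence kernel of $G_d$ is the group of families $(y_v)_{|v|\ge1}$ in $\widehat{\Lambda_0}$ with $\sum_xy_x\in\widehat{J_0}$ and $\mu y_v=\sum_xy_{vx}$ for all $v$. It is isomorphic to $\widehat\Z^{\N}$.
\item[(ii)] The branch kernel is the subgroup defined by $y_v\in\mu^{|v|-1}\widehat{J_0}$ for all $v$. It is isomorphic to $\varprojlim_n(\widehat\Z^{\deg f_d})^{X^n}$, where the maps sum over the children of each vertex.
\item[(iii)] The rigid kernel is
\[R(G_d)\cong\prod_{k\ge1}M_k^{(d-1)d^{k-1}},\qquad M_k=\Z[t]\big/\big(f_d,\ 2(1+t)^{k-1},\ (1+t)^k\big).\]
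For odd $d$ we have $M_k\cong\Z/2^k\Z$, and for even $d$ we have $|M_k|=2d^{k-1}$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma~\ref{l:normal}, a normal subgroup of finite index contains $X^n*H''$ for some $n$. By Lemma~\ref{l:derived}, $H'$ contains $(1*h)(2*h^{-1})$ and $(1*k)(3*k^{-1})$ for all $h,k\in H$, so $X*H'\le H''$. Thus every normal subgroup of finite index contains some $X^n*H'$.

It follows that the congruence kernel and the branch kernel are the inverse limits of the profinite completions of $\St(\widehat n)/(X^n*H')$ and $\Rist(\widehat n)/(X^n*H')$. These are the finitely generated abelian groups described in Theorem~\ref{t:stab}, and the connecting maps forget the last level. As $\widehat\Z$ is flat over $\Z$, the completions are defined by the same linear conditions. This gives the descriptions in (i) and (ii). Dividing $y_v$ by $\mu^{|v|-1}$ gives the isomorphism in (ii).

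A family as in (i) is determined by $\sum_xy_x\in\widehat{J_0}$ and the values $y_v\in\widehat{\Lambda_0}$ at the vertices $v$ not ending in the letter $d$, and these can be chosen freely. This completes (i). By induction on the level, the family lies in the branch kernel as soon as $y_v\in\mu^{|v|-1}\widehat{J_0}$ at those vertices. Hence
\[R(G_d)\cong\prod_{k\ge1}(\Lambda_0/\mu^{k-1}J_0)^{(d-1)d^{k-1}}.\]

We claim that $\Lambda_0/\mu^{k-1}J_0\cong\Lambda/\mu^{k-1}I=M_k$. For odd $d$, divide by $\mu$. For even $d$, the ideal $\Lambda_0$ is coprime to $I$ and to $\mu^{k-1}I$, because the indices are coprime. So $\mu^{k-1}J_0=\mu^{k-1}I\Lambda_0=\mu^{k-1}I\cap\Lambda_0$, and the claim follows. Finally, $|M_k|=2|\Lambda/\mu\Lambda|^{k-1}$, and for odd $d$ the map $\ell$ induces a surjection $M_k\to\Z/2^k\Z$.
\end{proof}

Each $M_k$ is generated by $d$ elements as an abelian group. With Theorem~\ref{t:BSZ}, this gives the following.

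\begin{corollary}
For even $d$, the rigid kernel of $G_d$ contains $\Z_p$ exactly when $p$ divides $d$. No $G_d$ is regular branch.
\end{corollary}

\section{Fractal Branch Groups}\label{s:fractal}

Until Corollary~\ref{c:char}, $G$ is an arbitrary fractal branch group. By \eqref{e:conj} and \eqref{e:fractal}, the group
\[K_n=\{k:v*k\in G\},\qquad v\in X^n,\]
does not depend on $v$ and is normal in $G$. We have $\Rist(\widehat n)=X^n*K_n$. The index of $K_n$ is finite, since $\pi_v$ induces a surjection $\St(v)/\Rist(\widehat n)\to G/K_n$. Self-similarity gives $K_{n+1}\le K_n$, and
\begin{equation}\label{e:K}
K_{n+j}=\{k:v*k\in K_j\},\qquad v\in X^n.
\end{equation}
In particular, $k\mapsto v*k$ embeds $K_n/K_{n+1}$ in $G/K_1$. Put $K=\bigcap_nK_n$. By \eqref{e:K}, $X*K\le K$.

For a normal subgroup $N\ne\{e\}$, let $\delta(N)$ be the least $n$ with $N\not\le\St(\widehat n)$. For $n\ge\delta(N)$ and $v\in X^n$, Lemma~\ref{l:normal} gives
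\begin{equation}\label{e:N}
K_n\le\pi_v\big(N\cap\St(\widehat n)\big),\qquad X^n*K_n'\le N.
\end{equation}
The group $\Rist(v)$ moves some vertex $w$ below $v$ and contains $\Rist(w)\ne\{e\}$, so it is not abelian. By \eqref{e:N}, $N$ is not abelian either.

\begin{theorem}\label{t:weak}
Every fractal branch group $G$ is weakly regular branch over $K$, and $G/K$ is virtually abelian.
\end{theorem}

\begin{proof}
For $j\ge1$, put $m(j)=\delta(K_j)$ and $m'(j)=\delta(K_j')$. We show that $m$ is bounded.

Let $c=[G:K_1]$, so that $[G:K_j]\le c^j$. Since $K_j$ fixes level $m(j)-1$ and $G$ is level-transitive, $d^{m(j)-1}\le c^j$. So $m(j)\le Cj$ for some integer $C$. Consequently, $\Rist(\widehat n)$ induces on level $(C+1)n$ a direct product of $d^n$ non-trivial groups. If $m(j)>(C+1)n$, then $K_j$ fixes this level, whence $2^{d^n}\le c^j$. Thus $m(j)=O(\log j)$. In particular, $m(j)\le j/4$ for all large $j$.

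Apply \eqref{e:N} with $N=K_j$ and $n=m(j)$. Its first part shows that every element of $K_n'$ is the section at $v$ of an element of $K_j'\cap\St(\widehat n)$. Hence
\[m'(j)\le m(j)+m'(m(j)).\]
Choose $C'$ so that $m'(j)\le j/3+C'$ for the finitely many $j$ with $m(j)>j/4$. By induction, this inequality then holds for all $j$.

The second part of \eqref{e:N}, together with \eqref{e:K}, gives $K_n'\le K_{n+j}\le K_j$. Therefore
\[n=\delta(K_j)\le\delta(K_n')=m'(n)\le n/3+C',\]
so $m(j)\le3C'/2$ for all $j$.

Let $m_0=\max_jm(j)$. By \eqref{e:N} and \eqref{e:K} again, $K_{m_0}'\le K_{m_0+j}$ for all $j$. Hence $\{e\}\ne K_{m_0}'\le K$.
\end{proof}

\begin{corollary}\label{c:law}
The congruence kernel and the rigid kernel of a fractal branch group each have a closed abelian normal subgroup with quotient of finite exponent.
\end{corollary}

\begin{proof}
The normal subgroup $K'$ is non-trivial, so it contains $\Rist(\widehat r)'$ for some $r$. Hence $G/K'$ satisfies the law $[x^\nu,y^\nu]=e$, where $\nu=[G:\Rist(\widehat r)]$. Let $N$ be normal of finite index. By \eqref{e:N}, it contains some $X^n*K'$. The image of the congruence kernel in $G/N$ lies in the image of $\St(\widehat n)$, which is a quotient of $\St(\widehat n)/(X^n*K')\le(G/K')^{X^n}$. So the congruence kernel satisfies the same law, as does its quotient $R(G)$. Take the closed subgroup generated by the $\nu$-th powers.
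\end{proof}

The next lemma belongs to the theory of groups of finite type, and is essentially known from \cite{BS,FA,Radi}. We include a proof.

\begin{lemma}\label{l:ji}
If $G$ is finitely generated, then every non-trivial closed normal subgroup of its closure $\overline G\le\Aut(T)$ is open.
\end{lemma}

\begin{proof}
The closure of $K_1$ is open, so it contains some $U=\St_{\overline G}(\widehat r)$. Then $X*U\le U$, and self-similarity gives $X^n*U=\St_{\overline G}(\widehat{n+r})$. By Lemma~\ref{l:normal}, it suffices to show that the closure of $U'$ is open.

Suppose not. The group $U$ is topologically finitely generated and involves only primes up to $d$. So for some $p$, the pro-$p$ abelianization of $U$, tensored with $\Q_p$, is a finite-dimensional space $V\ne0$. The finite group $\overline G/U$ acts on $V$. As $H^2(\overline G/U,V)=0$, the natural map $U\to V$ extends to a cocycle $\beta\colon\overline G\to V$, that is, $\beta(gh)=\beta(g)^h+\beta(h)$. Its image is bounded.

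The endomorphism $u\mapsto v*u$ of $U$ induces a linear map $\theta_v$ of $V$. By continuity, $\theta_v\to0$ as $|v|\to\infty$. By \eqref{e:conj}, $\theta_v(y)^g=\theta_{v^g}(y^{g|_v})$. It follows that
\[\beta_n(g)=\sum_{v\in X^n}\theta_{v^g}\big(\beta(g|_v)\big)\]
is a cocycle. On $U$, both $\beta_n$ and $\beta$ are homomorphisms to a torsion-free group, and they agree on the subgroup $X^n*U$ of finite index. So they agree on $U$. But $\beta_n\to0$ by the ultrametric inequality. Thus $\beta(U)=0$, although $\beta(U)$ spans $V$.
\end{proof}

\begin{theorem}\label{t:dichotomy}
Let $G$ be a finitely generated fractal branch group. If $G$ is regular branch, then $R(G)$ has finite exponent. Otherwise, $R(G)$ contains $\Z_p^{\N}$ for some prime $p$.
\end{theorem}

\begin{proof}
The first assertion is Theorem~\ref{t:BSZ}. Suppose that $G$ is not regular branch. By Theorem~\ref{t:weak}, $G/K$ is infinite, finitely generated and virtually abelian. Let $r=\delta(K)$, and let $\overline K$ be the closure of $K$ in $\Aut(T)$. By Lemma~\ref{l:ji}, $K_r\cap\overline K$ has finite index in $G$. So it contains an element $k$ of infinite order modulo $K$.

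By Lemma~\ref{l:normal}, $K$ contains an element $h=(v*k)(w*k^\dagger)$, where $v,w\in X^r$ are distinct and $k^\dagger$ is conjugate to $k^{-1}$ in $G$. Let $n\ge r$ and $u\in X^{n-r}$. Then $g=u*h$ lies in $G$. It also lies in $X^n*\overline K$, which is contained in the closure of $\Rist(\widehat n)$. Hence $g\in\St(\widehat j)\Rist(\widehat n)$ for every $j$. By compactness, the coset $g\Rist(\widehat n)$ is the image of an element of $R(G)$.

The order of this coset is a multiple of the order of $k$ modulo $K_n$, which tends to infinity with $n$. So $R(G)$ has infinite exponent. A torsion abelian profinite group has finite exponent, so Corollary~\ref{c:law} shows that $R(G)$ has an element of infinite order. Only primes dividing $[G:K_1]$ occur in the groups $G/K_n$, and hence in $R(G)$. Thus $R(G)$ contains some $\Z_p$, and Lemma~\ref{l:power} applies.
\end{proof}

\begin{corollary}\label{c:char}
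A finitely generated self-similar branch group $G$ is regular branch if and only if $R(G)$ is torsion and $\pi_x(\St_G(x))$ has finite index in $G$ for $x\in X$.
\end{corollary}

\begin{proof}
Necessity follows from Theorem~\ref{t:BSZ} and the definition. Conversely, put $L_n=\pi_{1^n}(\St_G(1^n))$. These are branch groups with $L_{n+1}=\pi_1(\St_{L_n}(1))$. By induction, they form a descending chain of subgroups of finite index $i_n$ in $G$. The index $c$ of $\St_G(\widehat1)$ in $G^X$ is finite, since $G$ is branch and $i_1$ is finite. The group $\St_{L_n}(\widehat1)$ has index at most $ci_n$ in $G^X$, and lies in a product of $d$ conjugates of $L_{n+1}$. So $i_{n+1}^d\le ci_n\le ci_{n+1}$, and the chain stabilizes at a group $L=\pi_1(\St_L(1))$.

Choose $h_x\in L$ sending $1$ to $x$, with $h_1=e$. Remark~\ref{r:basis}, with $\tau_x=h_x|_1$, conjugates $L$ to a fractal group. The kernel of the natural map $R(L)\to R(G)$ has finite exponent, since the $[G:L]!$-th power of any element of $\Rist_G(\widehat n)$ lies in $\Rist_L(\widehat n)$. So $R(L)$ is torsion. By Theorem~\ref{t:dichotomy}, the index of $\pi_v(\Rist_L(v))$ in $\pi_v(\St_L(v))$ is bounded independently of $v$. The latter group is conjugate to $L$ in $G$. Hence the groups $\pi_v(\Rist_G(v))$ have bounded index in $G$. As $G$ is finitely generated, their intersection has finite index, and $G$ is regular branch over it.
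\end{proof}

\section{Non-Fractal Branch Groups}\label{s:wild}

In this section we construct self-similar branch groups with a prescribed subgroup in the rigid kernel. We let a group act on infinitely many blocks of a sequence at once, as in the marker method of symbolic dynamics. Its action on the far blocks serves as a derivative, which the branch topology detects and the congruence topology does not.

Let $d\ge5$ and $Y\subsetneq X$, and let $\Sigma$ be a finitely generated perfect self-similar group acting on $Y^*$. We let $\Sigma$ act on a word over $X$ through its longest prefix in $Y^*$. Then $B=\langle\Alt(X),\Sigma\rangle$ is finitely generated, perfect and self-similar. For $\beta\in B$, define $\beta^\sharp=(\beta^\sharp,\beta,e,\dots,e)$, and let $N$ be generated by $B$ and the $\beta^\sharp$. It is finitely generated, since $\beta\mapsto\beta^\sharp$ is a homomorphism. The next argument is that of Neumann \cite{Neumann} and Segal \cite{Segal}.

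\begin{lemma}\label{l:N}
We have $N=N\wr\Alt(X)$.
\end{lemma}

\begin{proof}
The generators of $N$ lie in $N\wr\Alt(X)$. If $\lambda\in\Alt(X)$ fixes $1$ and moves $2$, then $[\beta^\sharp,(\gamma^\sharp)^\lambda]=1*[\beta,\gamma]^\sharp$. As $B$ is perfect, $N$ contains every $1*\beta^\sharp$, and hence every $2*\beta$. Now conjugate by $\Alt(X)$.
\end{proof}

For $s\in\Sigma$, let $\dot s\in\Aut(T)$ apply $s$ to \emph{every} maximal block of letters from $Y$ and fix all other letters. The map $s\mapsto\dot s$ is a homomorphism. We have $\dot s|_x=\dot s$ for $x\notin Y$, and $\dot s|_x=\dot s\cdot s^{-1}s|_x$ for $x\in Y$. Put $\Delta(g)=(g,\dots,g)$. Lemma~\ref{l:N} and induction give
\begin{equation}\label{e:diag}
\dot s|_v\in\dot sN\quad(v\in X^*),\qquad\Delta^n(\dot s)\in\dot sN\quad(n\ge0).
\end{equation}

\begin{theorem}\label{t:construction}
Let $S\le\Sigma$ be finitely generated, and let $s_0\in S$. Suppose that, for every $n$, the normal closure $S_n$ of $s_0^{d^n}$ in $S$ has finite index. Put $P=\varprojlim S/S_n$ and
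\[G=\langle N,\dot S,c\rangle,\qquad\text{where }c=(c^d,\dot s_0,\dot s_0^{-1},e,\dots,e).\]
Then $G$ is a finitely generated self-similar branch group, and $R(G)$ is isomorphic to a closed subgroup of a Cartesian power of $P$ which contains the diagonal.
\end{theorem}

\begin{proof}
The group $G$ is self-similar by \eqref{e:diag}, and level-transitive because $N$ is.

\emph{Step 1: the derivative.} Let $\Omega$ be the set of infinite sequences over $X$ in which every finite word occurs infinitely often. Write $\xi\sim\eta$ if two sequences differ in finitely many places. The set $\Omega$ is closed under $\sim$ and under $\dot S$, and $\dot S$ preserves $\sim$ on $\Omega$. We claim that for $g\in G$ and $\xi\in\Omega$ there is a unique $s=Dg(\xi)\in S$ with $\xi^g\sim\xi^{\dot s}$.

Uniqueness holds because every non-empty word over $Y$ occurs infinitely often as a maximal block of $\xi$. For existence, it suffices to consider the generators and their inverses. The elements of $N$ change finitely many letters of $\xi$, so $D=e$ on $N$. Also $D\dot s=s$. Finally, $Dc^{\pm1}$ equals $s_0^{\pm d^j}$ on sequences beginning with $1^j2$, equals $s_0^{\mp d^j}$ on those beginning with $1^j3$, and equals $e$ elsewhere. This proves the claim. From the definition and \eqref{e:diag},
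\begin{equation}\label{e:chain}
D(gh)(\xi)=Dg(\xi)\,Dh(\xi^g),\qquad Dg(v\xi)=D(g|_v)(\xi).
\end{equation}

\emph{Step 2: rigid stabilizers.} Put $K_n=\{k:v*k\in G\}$ for $v\in X^n$. By Lemma~\ref{l:N}, it does not depend on $v$ and contains $N$. It is normalized by $\dot S$, since $\Delta^n(\dot S)\le G$. We show by induction that $c^{d^n}$ and $f=\dot s_0^{\,d^n}$ lie in $K_n$. This is clear for $n=0$. Assume it for $n$. We have
\[c^{d^n}=(c^{d^{n+1}},f,f^{-1},e,\dots,e).\]
The commutator of this element with the permutation $(3\ 4\ 5)$ is $(3*f)(4*f^{-1})$. Conjugating by $\Alt(X)$, we find that $K_n$ contains $(x*f)(y*f^{-1})$ for all $x\ne y$. Hence it contains $1*c^{d^{n+1}}$. By \eqref{e:diag} it contains $\Delta(f)$, and hence also $1*f^d$. So $c^{d^{n+1}}$ and $f^d$ lie in $K_{n+1}$.

Let $L_n$ be generated by the $\dot S$-conjugates of $N$, $c^{d^n}$ and $\dot s_0^{\,d^n}$. Then $\dot S_n\le L_n\le K_n$. By \eqref{e:chain}, $Dl$ takes its values in $S_n$ for every $l\in L_n$.

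\emph{Step 3: the branch topology.} The sections at level $n$ of the generators of $G$ lie in the group $\dot SL_n$. So the same holds for every $g\in G$. If $v\in X^n$ and $g|_v\in\dot sL_n$, then $Dg\equiv s\pmod{S_n}$ on all sequences of $\Omega$ beginning with $v$. By \eqref{e:chain}, $D$ therefore induces a homomorphism
\[\St_G(\widehat n)\to(S/S_n)^{X^n}.\]
Let $U_n$ be its kernel. If $g\in U_n$, then its sections at level $n$ lie in $\dot S_nL_n\le K_n$, so $g\in\Rist_G(\widehat n)$. If $g\in\Rist_G(w)$ with $|w|=n+1$, then $Dg=e$ on the sequences not beginning with $w$. There are such sequences below every vertex of level $n$, so $g\in U_n$. Thus
\[\Rist_G(\widehat{n+1})\le U_n\le\Rist_G(\widehat n).\]

Since $U_n$ has finite index, $G$ is branch. Moreover, $R(G)=\varprojlim\St_G(\widehat n)/U_n$, and $D$ embeds this group in $\varprojlim(S/S_n)^\Omega=P^\Omega$. For $s\in S$, the sequence $(\Delta^n(\dot s)U_n)_n$ is an element of $R(G)$ which maps to the constant function $s$. The image is closed, so it contains the diagonal.
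\end{proof}

We apply this to an elementary matrix group over a finitely generated ring with large matrix quotients, a source of finite quotients exploited by Kassabov and Nikolov \cite{KN}. Let $\cO$ be the ring of additive operators on $\F_2[[z]]$, acting on the right, generated by multiplication by $z$ and the Frobenius map $F$. Then $zF=Fz^2$, so $\cO$ is spanned by the $F^jz^i$. There is a ring endomorphism $\phi$ of $\cO$ defined by $z\rho=\phi(\rho)z$; it fixes $z$ and sends $F$ to $Fz$.

Let $E_3(\cO)$ be the group generated by the elementary matrices $E_{ij}(\rho)$, $\rho\in\cO$. Take $Y=\F_2^3$, and identify infinite sequences over $Y$ with row vectors in $\F_2[[z]]^3$. Let $\Sigma$ consist of the maps
\[f\mapsto fs+b,\qquad s\in E_3(\cO),\quad b\in\F_2[z]^3.\]
For $x\in Y$ we have $(x+fz)s+b=(xs+b)+f\phi(s)z$, so $\Sigma$ is self-similar. The usual commutator formulas show that $E_3(\cO)$ and $\Sigma$ are finitely generated and perfect. Put
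\[y=F+1,\qquad s_0=E_{21}(y)E_{12}(y).\]

We need some facts about the Steinberg group $\mathcal S(A)$ associated with $E_3(A)$, where $A$ is a finite ring. Such a ring has stable rank one. By the stability theorem of van der Kallen and Suslin--Tulenbaev \cite{vdK,ST}, the kernel of $\mathcal S(A)\to E_3(A)$ is therefore central and isomorphic to $\mathrm K_2(A)$. As $\mathcal S(A)$ is perfect, it is finite by Schur's theorem. If $A$ is semisimple, then $\mathrm K_2(A)$ is trivial, because $\mathrm K_2$ vanishes on finite fields, is Morita invariant and respects finite products \cite[Chapter III]{Weibel}.

\begin{theorem}\label{t:universal}
There is a finitely generated self-similar branch group, acting on the $16$-regular rooted tree, whose rigid kernel contains every countably based profinite group as a closed subgroup.
\end{theorem}

\begin{proof}
Take $d=16$ and $S=E_3(\cO)$. Fix $n\ge1$, put $q=16^n$, and let $\mathfrak a_n$ be the two-sided ideal generated by $y^q=F^q+1$. The relation $zF^q=F^qz^{2^q}$ gives $z\equiv z^{2^q}\pmod{\mathfrak a_n}$. So $\cO/\mathfrak a_n$ is finite.

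The upper left $2\times2$ block of $s_0$ is $1+yW$, where $W=\left(\begin{smallmatrix}0&1\\1&y\end{smallmatrix}\right)$ is invertible over the commutative ring $\F_2[y]$. The block of $s_0^q$ is thus $1+y^qW^q$. In particular, $S_n$ is trivial modulo $\mathfrak a_n$. For a column $w\in\cO^2$, let $u(w)=E_{13}(w_1)E_{23}(w_2)$. Then
\[s_0^q\,u(w)\,s_0^{-q}\,u(w)^{-1}=u(y^qW^qw),\]
and a suitable $w$ gives $E_{13}(y^q)\in S_n$. The set of $\rho$ with $E_{ij}(\rho)\in S_n$ is independent of $i,j$ and is a two-sided ideal, so it contains $\mathfrak a_n$. We obtain natural surjections
\[\mathcal S(\cO/\mathfrak a_n)\twoheadrightarrow S/S_n\twoheadrightarrow E_3(\cO/\mathfrak a_n).\]
Hence $S/S_n$ is finite, and Theorem~\ref{t:construction} applies. Every countably based profinite group embeds in a countable product of finite groups, and so in
\[\Pi=\prod_{j\ge1}\mathrm{SL}_{3\cdot2^j}(\F_2).\]
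It therefore suffices to embed $\Pi$ in $P$.

For each $j\ge1$, choose an irreducible $g_j\in\F_2[z]$ of degree $2^j$. The ring $\cO$ acts on the field $\F_2[z]/(g_j)$. By the independence of field automorphisms, it induces all $\F_2$-linear maps of this field. The ideal $\mathfrak a_n$ acts as zero if $j\le n$. The resulting simple quotients are pairwise non-isomorphic, so we get a surjection from $\cO/\mathfrak a_n$ onto the product $A_n$ of the matrix rings over $\F_2$ of sizes $2,4,\dots,2^n$. The group $E_3(A_n)$ is the product $\Pi_n$ of the first $n$ factors of $\Pi$.

By the Wedderburn--Malcev theorem, $\cO/\mathfrak a_n\to A_n$ has an additive and multiplicative section. The Steinberg relations do not involve the unit element, so this section induces a homomorphism
\[\Pi_n\cong\mathcal S(A_n)\to\mathcal S(\cO/\mathfrak a_n)\to S/S_n,\]
which splits the surjection $S/S_n\to\Pi_n$. Thus the set of continuous homomorphisms $\Pi\to S/S_n$ lifting $\Pi\to\Pi_n$ is non-empty. It is finite, because $\Pi$ contains a dense image of the finitely generated group $S$. These sets form an inverse system, and a point of its limit is a continuous embedding $\Pi\to P$.
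\end{proof}

\begin{theorem}\label{t:free}
For every prime $p$, there is a finitely generated self-similar branch group whose rigid kernel is isomorphic to $\Z_p^{\N}$.
\end{theorem}

\begin{proof}
The element $s_0$ has infinite order, since otherwise the chain $(S_n)$ in the preceding proof would stabilize. Apply Theorem~\ref{t:construction} with $S=\langle s_0\rangle$ and with $d>8$ a power of $p$. Then $P=\Z_p$. So $R(G)$ is a countably based torsion-free abelian pro-$p$ group, that is, a product of countably many copies of $\Z_p$. It contains $\Z_p$, and by Lemma~\ref{l:power} there are infinitely many copies.
\end{proof}

Theorem~\ref{t:universal} shows that fractality is needed in Corollary~\ref{c:law}. It is needed in Theorem~\ref{t:dichotomy} as well.

\begin{remark}
Define $N$ using the trivial group in place of $\Sigma$. Let $\lambda=(1\ 2\ 3)$ and $h=\lambda^\sharp\lambda$. Then $h$ has infinite order, since it permutes $1,2,3$ cyclically and $h^3|_1=h$. Put $u=(u^2,e,h,e,\dots,e)$ and $\Gamma_n=\langle N,u^{2^n}\rangle$. By Lemma~\ref{l:N}, $\Gamma_n=\Gamma_{n+1}\wr\Alt(X)$. So $\Gamma_0$ is a finitely generated self-similar branch group with trivial rigid kernel.

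The element $u$ commutes with every $\beta^\sharp$. Along any ray, the section at level $j$ of an element of $\Gamma_n$ lies, for large $j$, in the group $\{\beta^\sharp u^i:\beta\in\Alt(X),\ 2^{n+j}\mid i\}$. Indeed, this holds for the generators and is preserved by products and inverses. Taking the ray $111\cdots$, we see that $u^k\in\Gamma_n$ only if $2^n$ divides $k$. A subgroup $K$ with $X*K\le K\le\Gamma_0$ lies in every $\Gamma_n$, so it has infinite index. Hence $\Gamma_0$ is not regular branch.
\end{remark}

\end{document}
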